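\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\be}{{\bf e}}
\newcommand{\bj}{{\bf j}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Divergent entire solutions of the Lotka-Volterra system]
{A Short Proof for the Divergent Entire Solutions of the Diffusive Lotka-Volterra System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the competition system
\[
u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-v-bu),\qquad x\in\R.
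\]
Lam, Salako and Wu proved that it has entire solutions which start from a Fisher-KPP front $(\Phi_c(x-ct),0)$ at $t=-\infty$ and split into two or three diverging fronts as $t\to+\infty$. We give a short proof of their theorem, in all three competition regimes, by the comparison principle. The solution is trapped for all time between two explicit products of a Fisher-KPP front and a cut-off function, and this bound already contains the leading front and the nonlocally pulled speed. The proof uses no eigenvalue problem, no Hamilton-Jacobi equation, and no previous theorem on stacked fronts or on convergence to a wave profile.
\end{abstract}

\maketitle

\section{Introduction}

Two species that diffuse and compete on the line are described by
\begin{equation}\label{LV}
\begin{cases}
u_t=u_{xx}+u(1-u-av),\\
v_t=dv_{xx}+rv(1-v-bu),
\end{cases}
\end{equation}
with constants $a,b,d,r>0$. All solutions $\bu=(u,v)$ in this paper take values in $[0,1]^2$. A solution is \emph{entire} if it is defined for all $(t,x)\in\R^2$. Put $\be_1=(1,0)$ and $\be_2=(0,1)$. We distinguish three regimes of the kinetic system.
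\begin{enumerate}
\item[{\bf(1)}] $a,b<1$: the coexistence state $\be_*=(u_*,v_*)=(\frac{1-a}{1-ab},\frac{1-b}{1-ab})$ is stable.
\item[{\bf(2)}] $a,b>1$: both $\be_1$ and $\be_2$ are stable.
\item[{\bf(3)}] $a<1<b$: only $\be_1$ is stable.
\end{enumerate}

When both species invade an empty habitat, several fronts form. Their speeds were found by Liu, Liu and Lam \cite{LLL1,LLL2} in case (1), by Carr\`ere \cite{Car} in case (2), and by Girardin and Lam \cite{GL} in case (3). Peng, Wu and Zhou \cite{PWZ} obtained the profiles in case (2). Entire solutions made of merging fronts appear in \cite{MT,GW}. Lam, Salako and Wu \cite{LSW} constructed entire solutions whose fronts diverge instead; see also the survey \cite{LWY}. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{LSW}.

\subsection*{Statement of the Main Result}
We begin with the three classical facts about single fronts that underlie the statement. Apart from maximum principles and standard parabolic theory, they are the only results that we quote in the proof.

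\smallskip\noindent{\bf (F1) Fisher-KPP fronts} \cite{KPP,AW}.
Let $D,\rho>0$, $0<k\le\sqrt{\rho/D}$ and $s=Dk+\rho/k$. The equation $w_t=Dw_{xx}+\rho w(1-w)$ has a decreasing front $\Theta(x-st)$ from $1$ to $0$, unique up to translation. It tends to $1$ exponentially at $-\infty$, and $\Theta'/\Theta\to-k$ at $+\infty$. If $k<\sqrt{\rho/D}$, we can and do normalize it by $e^{ky}\Theta(y)\to1$ as $y\to+\infty$.

\smallskip
The function $\omega=-\Theta'/\Theta$ vanishes at $-\infty$ and solves $D\omega'=D\omega^2-s\omega+\rho(1-\Theta)$. The right side is negative when $\omega=k$, so $\omega<k$. Hence
\begin{equation}\label{logder}
e^{ky}\Theta(y)\ \text{is increasing},\qquad\text{and}\quad \Theta(y)\le e^{-ky}\ \text{ if }k<\sqrt{\rho/D}.
\end{equation}

A \emph{wave from $\be$ to $\be'$ with speed $s$} is a solution $\bW(x-st)$ of \eqref{LV}, $\bW=(\varphi,\psi)$, with $\bW(-\infty)=\be$ and $\bW(+\infty)=\be'$. The following speeds are named as in \cite{LSW}.
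\begin{center}
\smallskip
\begin{tabular}{|c|c|c|}
\hline
Speed & Regime & Waves\\ \hline
$C_1^*$ (minimal) & $a,b<1$ & from $\be_*$ to $\be_2$\\ \hline
$C_2^*$ (minimal) & $a,b<1$ & from $\be_*$ to $\be_1$\\ \hline
$C_{uv}$ (unique) & $a,b>1$ & from $\be_1$ to $\be_2$\\ \hline
$C_1$ (minimal) & $a<1<b$ & from $\be_1$ to $\be_2$\\ \hline
\end{tabular}
\smallskip
\end{center}

\noindent{\bf (F2) The bistable wave} \cite{Ga,Ka}.
If $a,b>1$, there is a wave $(\varphi_{uv},\psi_{uv})$ from $\be_1$ to $\be_2$. It satisfies $\varphi_{uv}'<0<\psi_{uv}'$, and its speed satisfies $C_{uv}<2$.

\smallskip\noindent{\bf (F3) Monostable waves} \cite{LLW,LWL}.
Let $a<1$. Write $(\be,C)=(\be_*,C_1^*)$ if $b<1$, and $(\be,C)=(\be_1,C_1)$ if $b>1$. Then $2\sqrt{1-a}\le C\le2$, and for each $s\ge C$ there is a monotone wave from $\be$ to $\be_2$ with speed $s$. (By the strong maximum principle, $\varphi'<0<\psi'$.) Moreover, if $0\le u_0<1$ is continuous, compactly supported and not identically zero, the solution with initial value $(u_0,1)$ tends to $\be$ uniformly in $|x|\le st$, for each $0\le s<C$.

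\smallskip
Now fix $c\ge2$. Let $\Phi_c$ be a front of $u_t=u_{xx}+u(1-u)$ with speed $c$; its exponent in (F1) is $\tau=\frac12(c-\sqrt{c^2-4})\le1$. Let
\[
\lambda\in\Lambda:=\big\{\lambda\in(0,\tfrac c{2d}):\ d\lambda^2-c\lambda+r>r\max\{0,1-b\}\big\},
\]
and set
\[
c_v=d\lambda+\frac r\lambda,\qquad \mu=d\lambda^2-c\lambda+r=\lambda(c_v-c).
\]
Then $c_v>c$. Also $\lambda<\sqrt{r/d}$, because $r>\lambda(c-d\lambda)>d\lambda^2$. Let $\Psi_{c_v}$ be the front in (F1) with $(D,\rho,k)=(d,r,\lambda)$, and write $\bm\Phi_c=(\Phi_c,0)$ and $\bm\Psi_{c_v}=(0,\Psi_{c_v})$. Let $\delta$ be the positive root of
\begin{equation}\label{delta}
d\delta^2+c\delta+r(1-b)=\mu .
\end{equation}
For $a<1$ define
\[
\widetilde\lambda_{acc}=\tfrac12\Big(c_v-\sqrt{(c_v-2\tau)^2+4a}\Big),\qquad
\widehat\lambda=\min\{\widetilde\lambda_{acc},\sqrt{1-a}\},\qquad
\widehat c_{acc}=\widehat\lambda+\frac{1-a}{\widehat\lambda}.
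\]
In case (3) put $c_{u,2}=\max\{C_1,\widehat c_{acc}\}$. In case (1) put
\[
c_{u,1}=\max\{C_1^*,\widehat c_{acc}\},\qquad
\widetilde\lambda=\min\Big\{\delta,\sqrt{\tfrac{r(1-b)}d}\Big\},\qquad
\widetilde c_v=\max\Big\{C_2^*,\ d\widetilde\lambda+\frac{r(1-b)}{\widetilde\lambda}\Big\}.
\]
We write $|(u,v)|_1=|u|+|v|$.

\begin{theorem}[Lam, Salako and Wu]\label{main}
Let $a,b,d,r>0$, $c\ge2$ and $\lambda\in\Lambda$. Then \eqref{LV} has an entire solution $\bu_\lambda$ with
\begin{equation}\label{origin}
\lim_{t\to-\infty}\|\bu_\lambda(t,\cdot)-\bm\Phi_c(\cdot-ct)\|_\infty=0,
\end{equation}
such that the following hold as $t\to+\infty$, for every small $\eps>0$.
\begin{enumerate}
\item If $a,b<1$, then
\begin{subequations}
\begin{align}
\sup_{x\le-(\widetilde c_v+\eps)t}|\bu_\lambda(t,x)-\be_1|_1&\to0,\label{1a}\\
\sup_{-(\widetilde c_v-\eps)t\le x\le(c_{u,1}-\eps)t}|\bu_\lambda(t,x)-\be_*|_1&\to0,\label{1b}\\
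\sup_{x\ge(c_{u,1}+\eps)t}|\bu_\lambda(t,x)-\bm\Psi_{c_v}(x-c_vt)|_1&\to0.\label{1c}
\end{align}
\end{subequations}
\item If $a,b>1$, there is $h_1\in\R$ such that, with $y=x-C_{uv}t-h_1$,
\begin{equation}\label{2}
\sup_{x\in\R}\big|\bu_\lambda(t,x)-\big(\varphi_{uv}(y),\,\min\{\psi_{uv}(y),\Psi_{c_v}(x-c_vt)\}\big)\big|_1\to0 .
\end{equation}
In particular, $\bu_\lambda\to\be_1$ uniformly in $x\le(C_{uv}-\eps)t$.
\item If $a<1<b$, then
\begin{subequations}
\begin{align}
\sup_{x\le(c_{u,2}-\eps)t}|\bu_\lambda(t,x)-\be_1|_1&\to0,\label{3a}\\
\sup_{x\ge(c_{u,2}+\eps)t}|\bu_\lambda(t,x)-\bm\Psi_{c_v}(x-c_vt)|_1&\to0.\label{3b}
\end{align}
\end{subequations}
\end{enumerate}
Consequently, if $c_u$ denotes $c_{u,1}$, $C_{uv}$ or $c_{u,2}$ according to the case, then $\bu_\lambda\to\be_2$ uniformly in $(c_u+\eps)t\le x\le(c_v-\eps)t$, and $\bu_\lambda\to(0,0)$ uniformly in $x\ge(c_v+\eps)t$.
\end{theorem}

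\begin{remark}
We follow the arXiv version of \cite{LSW}. Our $\Lambda$ is the set $\Lambda_{d,c,r,b}$ on which $c_v$ is defined there and on which the proof is carried out. The shift $h_0$ of $\Psi_{c_v}$ in \cite{LSW} is $0$ with our normalization, and \eqref{2} is stated there only for $x\le(c_v-\eps)t$. We orient the bistable wave as in the theorem of \cite{LSW}, rather than as in its table of speeds. In \eqref{3b} we have corrected the misprint $c_{u,1}$ to $c_{u,2}$.
\end{remark}

The only earlier proof known to us is that of \cite{LSW}. It solves an eigenvalue problem for the linearization at $\bm\Phi_c$, builds from the eigenfunction a pair of barriers for $t\le0$, and determines the exact tails of the solution. It then appeals to four further theories for $t\to+\infty$: the Hamilton-Jacobi analysis of \cite{LLL2}, the piecewise barriers of \cite{GL}, the bistable results of \cite{Car,PWZ}, and Uchiyama's convergence theorem \cite{Uch}. Here two computations take their place.
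\begin{itemize}
\item[-] With $\xi=x-ct$, $z=x-c_vt$ and an explicit cut-off $\chi$, the pairs
\[
\big(\Phi_c(\xi)\chi(z),\ \Psi_{c_v}(z)\big)\qquad\text{and}\qquad\big(\Phi_c(\xi),\ \Psi_{c_v}(z)\chi(\xi)\big)
\]
are ordered barriers on all of $\R^2$. They give the solution and its leading front. They also give the size of each species along the front of the other, from which $\widehat c_{acc}$ and $\widetilde\lambda$ can be read off.
\item[-] A single perturbation of a traveling wave controls the remaining fronts in all three regimes.
\end{itemize}

Several ingredients are borrowed. Entire solutions are obtained from Cauchy problems starting at $t=-n$ as in \cite{HN,LSW}. Our products are nonlinear versions of the familiar sub-solution $e^{-\lambda x}-Me^{-(\lambda+\eta)x}$, which \cite{LSW} also uses. Scalar fronts serve as barriers for other entire solutions of \eqref{LV} in \cite{WL}. Matching exponents along the leading front is the heuristic of \cite[Section 1.2]{GL}. Lemma \ref{barrier} is the construction of Fife and McLeod \cite{FM} with an exponential weight as in Sattinger \cite{Sat}; bistable versions for \eqref{LV} are in \cite{Car,PWZ}. Lemmas \ref{upper} and \ref{liouville}, which we prove, are variants of Lemmas 2.4 and 2.3 of \cite{LLL1}. The bistable shift is found by a form of Chen's squeezing argument \cite{Chen}.

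Section \ref{s2} contains the lemmas that hold for general solutions. The entire solution is constructed in Section \ref{s3}, and Theorem \ref{main} is proved in Section \ref{s4}.

\section{Study of perturbed traveling waves}\label{s2}

We write $(u_1,v_1)\le_K(u_2,v_2)$ if $u_1\le u_2$ and $v_1\ge v_2$, and we put $\bj=(1,-1)$. Thus every solution satisfies $\be_2\le_K\bu\le_K\be_1$. A bounded pair $(U,V)$ is a \emph{super-solution} if
\[
\mathcal N_1:=U_t-U_{xx}-U(1-U-aV)\ge0,\qquad \mathcal N_2:=V_t-dV_{xx}-rV(1-V-bU)\le0,
\]
and a \emph{sub-solution} if both inequalities are reversed. As usual, a component that serves as an upper bound may have a concave corner, and one that serves as a lower bound may have a convex corner.

If a super-solution is $\ge_K$ a solution $(u,v)$ on the parabolic boundary of a region, it is so inside, and likewise for sub-solutions. This holds even if $U$ or $V$ changes sign. Indeed, $(U-u,v-V)$ satisfies linear differential inequalities whose coupling coefficients are $au\ge0$ and $rbv\ge0$.

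\begin{lemma}\label{barrier}
Let $(\varphi,\psi)$ be a wave with speed $s$ as in {\rm(F2)} or {\rm(F3)}. In the first case let $\kappa=0$ and $p_-=2a$. In the second case let $p_-=1$, and suppose that $\kappa>0$ satisfies
\begin{equation}\label{kappa}
\kappa^2-s\kappa+1-a<0 .
\end{equation}
Fix a smooth function $p>0$ equal to $p_-$ for $y\le-1$ and to $e^{-\kappa y}/(2b)$ for $y\ge1$. There are $A,\gamma_0,q_0>0$ with the following property. If $0\le\gamma\le\gamma_0$, $q'=-\gamma q$, $h'=Aq$ and $|q|\le q_0$, then
\begin{equation}\label{pert}
\big(\varphi(y)+q(t)p(y),\ \psi(y)-q(t)\big),\qquad y=x-st-h(t),
\end{equation}
is a super-solution when $q>0$ and a sub-solution when $q<0$.
\end{lemma}

\begin{proof}
Note that \eqref{kappa} holds in the first case too. Substitution gives
\begin{align*}
\mathcal N_1/q&=P-A\varphi'-\gamma p+q\,(p^2-ap-Ap'), & P&:=-p''-sp'-(1-2\varphi-a\psi)p-a\varphi,\\
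-\mathcal N_2/q&=Q+A\psi'-\gamma-rq\,(1-bp), & Q&:=-r(1-2\psi-b\varphi+b\psi p).
\end{align*}
Since $p$ and $p'/p$ are bounded, it suffices to find $A$ such that
\begin{equation}\label{PQ}
\inf_\R\,(P-A\varphi')/p>0\qquad\text{and}\qquad\inf_\R\,(Q+A\psi')>0,
\end{equation}
and then to take $\gamma_0$ and $q_0$ small. As $\varphi'<0<\psi'$, both expressions increase with $A$, and they are positive on any given compact set when $A$ is large. It remains to look near $\pm\infty$.

At $-\infty$, the pair $(P,Q)$ tends to $(p_--a,\,r(b-1))$ if $b>1$, and to $(u_*(1-a),\,rv_*(1-b))$ if $b<1$. All four numbers are positive. At $+\infty$,
\[
Q\to r(1-bp(+\infty))\ge r/2,\qquad (P+a\varphi)/p\to-(\kappa^2-s\kappa+1-a)>0 .
\]
In the first case $a\varphi/p\to0$, and \eqref{PQ} follows. In the second case $(e^{sy}\varphi')'\le-\frac{1-a}2e^{sy}\varphi$ for large $y$. Integrating over $[y-1,y]$ gives $-\varphi'\ge\frac{1-a}2e^{-s}\varphi$ near $+\infty$. So $-A\varphi'\ge a\varphi$ there for large $A$, and \eqref{PQ} follows again.
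\end{proof}

The choice $\gamma=0$ bounds the speed of a monostable front in terms of the size of $u$ on one ray.

\begin{lemma}\label{upper}
In the setting of {\rm(F3)}, let $C\le s<\sigma$ and let $\kappa>0$ satisfy \eqref{kappa}. Suppose that a solution $\bu$ satisfies, as $t\to+\infty$,
\begin{itemize}
\item[(i)] $\bu\le_K\be+o(1)\bj$ uniformly in $0\le x\le\sigma t$;
\item[(ii)] $u(t,\sigma t)=o(e^{-\kappa(\sigma-s)t})$ and $v(t,\sigma t)\to1$.
\end{itemize}
Then $\bu\to\be_2$ uniformly in $s't\le x\le\sigma t$, for every $s'\in(s,\sigma)$.
\end{lemma}

\begin{proof}
We use \eqref{pert} with a constant $q\in(0,q_0]$ such that $s+Aq<s'$, and with $h(t)=h(0)+Aqt$, $h(0)\ge0$. Fix $p_0>0$ with $p(y)\ge p_0\min\{1,e^{-\kappa y}\}$. Choose $T>0$ so that, for $t\ge T$,
\[
\bu\le_K\be+\tfrac q2\bj\ \text{ on }[0,\sigma t],\qquad u(t,\sigma t)\le qp_0e^{-\kappa(\sigma-s)t},\qquad v(t,\sigma t)\ge1-q .
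\]
On $x=\sigma t$ we have $y\le(\sigma-s)t$, so \eqref{pert} dominates $\bu$ there. As $y\to-\infty$, \eqref{pert} tends to $\be+q\bj$. Hence, if $h(0)$ is large, it also dominates $\bu$ on $x=0$ and at $t=T$. It therefore does so in the whole region $t\ge T$, $0\le x\le\sigma t$. In $x\ge s't$ it tends uniformly to $(0,1-q)$, and $q$ is arbitrarily small.
\end{proof}

The last lemma identifies the states between the fronts.

\begin{lemma}\label{liouville}
In the setting of {\rm(F3)}, let $(U,V)$ be an entire solution with $\inf U>0$. Then $(U,V)\ge_K\be$. If $V\equiv0$, then $U\equiv1$.
\end{lemma}

\begin{proof}
Let $\alpha=\inf U$ and $\omega=\sup V$. By parabolic estimates, some limit of translates of $(U,V)$ has a first component that attains the minimum $\alpha$. The first equation at that point gives $\alpha\ge1-a\omega$. If $\omega=0$, we get $(U,V)\equiv\be_1$. If $\omega>0$, the second equation gives in the same way $\omega\le1-b\alpha$. For $b>1$ this leads to $\omega<1-\alpha\le a\omega$, which is impossible. For $b<1$ it leads to $\alpha\ge1-a+ab\alpha$. Thus $\alpha\ge u_*$ and $\omega\le1-bu_*=v_*$.
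\end{proof}

\begin{remark}\label{sym}
The map $(u,v)(t,x)\mapsto(v,u)(t/r,-\sqrt{d/r}\,x)$ transforms \eqref{LV} into the same system with $(b,a,1/d,1/r)$ in place of $(a,b,d,r)$. Hence, when $a,b<1$, (F3) and Lemmas \ref{upper} and \ref{liouville} have mirror versions, in which $v$ invades $\be_1$ to the left. In these versions the order $\le_K$ is reversed, $C$ becomes $C_2^*\ge2\sqrt{dr(1-b)}$, and \eqref{kappa} becomes $d\kappa^2-s\kappa+r(1-b)<0$.
\end{remark}

\section{Existence of entire solutions}\label{s3}

From now on $\Phi=\Phi_c$, $\Psi=\Psi_{c_v}$, $\xi=x-ct$ and $z=x-c_vt$. Note that $e^{-\lambda z}=e^{\mu t-\lambda\xi}$. In this section $a,b>0$ are arbitrary.

\begin{proposition}\label{exist}
There are $\eta,L>0$ and an entire solution $\bu=(u,v)$ of \eqref{LV} such that, with $\chi(y)=\max\{0,1-e^{-\eta(y-L)}\}$,
\begin{equation}\label{trap}
\Phi(\xi)\chi(z)\le u\le\Phi(\xi),\qquad \Psi(z)\chi(\xi)\le v\le\Psi(z)\qquad\text{in }\R^2 .
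\end{equation}
Moreover, for each $\beta\in(0,\delta)$ there are $M>0$ and $T<0$ such that
\begin{equation}\label{past}
u\ge\Phi(\xi)\exp(-Me^{\mu t}),\qquad v\le Me^{\mu t}\min\{1,e^{\beta\xi}\}\qquad\text{for }t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta$ be a front as in (F1), and let $w=\Theta(x-st)\zeta(t,x)$ with $0\le\zeta\le1$ and $\zeta_x\ge0$. Since $-\Theta'\le k\Theta$,
\begin{equation}\label{product}
\begin{aligned}
w_t-Dw_{xx}-\rho w(1-w)&=\Theta(\zeta_t-D\zeta_{xx})-2D\Theta'\zeta_x-\rho\Theta^2\zeta(1-\zeta)\\
&\le\Theta\,(\zeta_t-D\zeta_{xx}+2Dk\zeta_x).
\end{aligned}
\end{equation}

\emph{Proof of \eqref{trap}.} We have $c>2d\lambda$ and $c_v>2\ge2\tau$, so we can fix
\[
0<\eta<\min\{\tau,\ \lambda,\ c_v-2\tau,\ c/d-2\lambda\}.
\]
Let $\underline u=\Phi(\xi)\chi(z)$ and $\underline v=\Psi(z)\chi(\xi)$. Where these functions are positive, \eqref{product} gives
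\begin{align*}
\underline u_t-\underline u_{xx}-\underline u(1-\underline u)&\le-\eta(c_v-2\tau-\eta)e^{-\eta(z-L)}\Phi(\xi)\le-a\Psi(z)\underline u,\\
\underline v_t-d\underline v_{xx}-r\underline v(1-\underline v)&\le-\eta(c-2d\lambda-d\eta)e^{-\eta(\xi-L)}\Psi(z)\le-rb\Phi(\xi)\underline v .
\end{align*}
The last inequality in each line holds for large $L$, because $e^{\eta y}\Psi(y)$ and $e^{\eta y}\Phi(y)$ are bounded on $\R$. Thus $\underline\bu=(\underline u,\Psi(z))$ is a sub-solution and $\overline\bu=(\Phi(\xi),\underline v)$ is a super-solution in $\R^2$, and $\underline\bu\le_K\overline\bu$.

Let $\bu_n$ be the solution that equals $\overline\bu$ at $t=-n$. By comparison, $\underline\bu\le_K\bu_{n+1}\le_K\bu_n\le_K\overline\bu$ for $t\ge-n$. By parabolic estimates, $\bu=\lim\bu_n$ is an entire solution, and it satisfies \eqref{trap}.

\emph{Proof of \eqref{past}.} By \eqref{delta} there is $\theta\in(0,1)$ with $d\beta^2+c\beta+r(1-b\theta^2)\le\mu$. Choose $R>0$ with $\Phi(-R)\ge\theta$, and put
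\[
U=\Phi(\xi)\zeta(t),\qquad \zeta(t)=\exp\Big(-\frac a\mu e^{\mu t+\lambda R}\Big),\qquad
V=e^{\mu t+\lambda R}\min\{e^{-\lambda(\xi+R)},e^{\beta(\xi+R)}\}.
\]
Choose $T<0$ with $\zeta(T)\ge\theta$. We check that $(U,V)$ is a sub-solution for $t\le T$. First, \eqref{product} gives
\[
U_t-U_{xx}-U(1-U)\le-ae^{\mu t+\lambda R}U\le-aUV .
\]
For $\xi>-R$ we have $V=e^{-\lambda z}$, so $V_t-dV_{xx}=rV$. For $\xi<-R$ we have $U\ge\theta^2$, so
\[
V_t-dV_{xx}=(\mu-c\beta-d\beta^2)V\ge r(1-bU)V .
\]
Finally, $(U,V)\le_K\overline\bu$, because $\underline v\le e^{-\lambda z}$ and $\underline v=0$ for $\xi\le0$. Hence $(U,V)\le_K\bu_n$ for $-n\le t\le T$. Letting $n\to\infty$ gives \eqref{past}.
\end{proof}

\section{Asymptotic behavior of entire solutions}\label{s4}

We show that the solution $\bu$ of Proposition \ref{exist} can be taken as $\bu_\lambda$. Both of its components are positive, by the strong maximum principle.

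\subsection{Behavior at $t=-\infty$ and at the leading front}
The limit \eqref{origin} follows from \eqref{past} and $u\le\Phi(\xi)$. Next, \eqref{trap} gives $|\bu-\bm\Psi_{c_v}(z)|_1\le\Phi(\xi)+e^{-\eta(\xi-L)}$. Therefore, for every $\sigma>c$,
\begin{equation}\label{lead}
\sup_{x\ge\sigma t}|\bu(t,x)-\bm\Psi_{c_v}(x-c_vt)|_1=O(e^{-\eta(\sigma-c)t})\qquad\text{as }t\to+\infty .
\end{equation}

\subsection{Monostable cases}
Let $a<1$ and $b\ne1$. With $(\be,C)$ as in (F3), we have $c_u=\max\{C,\widehat c_{acc}\}$. Since $\tau c=\tau^2+1$, the number $\widetilde\lambda_{acc}$ is the smaller of the two positive roots of
\[
kc_v-k^2-(1-a)=\tau(c_v-c).
\]
The left side increases for $k\le\widetilde\lambda_{acc}$. Evaluating it at $k=\widehat\lambda$, we obtain
\begin{equation}\label{match}
\widehat\lambda(c_v-\widehat c_{acc})\le\tau(c_v-c),\qquad\text{with equality if }\widehat\lambda=\widetilde\lambda_{acc}.
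\end{equation}
If $c_u>C$, then $\widehat c_{acc}>2\sqrt{1-a}$, so $\widehat\lambda=\widetilde\lambda_{acc}<\sqrt{1-a}$ and equality holds. Together with $C\le2$, this shows that $c_u<c_v$ in all cases.

\begin{lemma}\label{lower}
{\rm(i)} If $0<s<c_u$, then $u$ has a positive lower bound on $\{t\ge0,\ x\le st\}$.

{\rm(ii)} If $b<1$ and $0<s<\widetilde c_v$, then $v$ has a positive lower bound on $\{t\ge0,\ -st\le x\le c_vt\}$.
\end{lemma}

\begin{proof}
Define $\ell>0$ by $\chi(\ell)=\frac12$.

(i) By \eqref{past} and $u_t\ge u_{xx}-au$, the function $u(0,\cdot)$ has a positive lower bound on every left half-line. Also, $u$ is a super-solution of
\begin{equation}\label{scalar}
w_t=w_{xx}+w(1-a-w).
\end{equation}
Suppose first that $c_u=C$. Comparison with the solution in (F3), for some $u_0\le u(0,\cdot)$, gives a lower bound in $|x|\le st$. It extends to $x\le0$ because small constants are sub-solutions of \eqref{scalar}.

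Suppose now that $c_u>C$. Let $\Theta$ be the front in (F1) with $(D,\rho,k)=(1,1-a,\widehat\lambda)$, which has speed $c_u$. For $0<m\le1-a$, the function $m\Theta(x-c_ut)$ is a sub-solution of \eqref{scalar}. On the half-line $z=\ell$, $t\ge0$, we get from \eqref{trap}, \eqref{logder} and \eqref{match} that
\[
u\ge\tfrac12\Phi(\ell)e^{-\tau(c_v-c)t},\qquad \Theta(x-c_ut)\le e^{-\widehat\lambda(c_v-c_u)t}=e^{-\tau(c_v-c)t}.
\]
So for small $m$, comparison gives $u\ge m\Theta(x-c_ut)$ in $\{t\ge0,\ z\le\ell\}$. This proves (i).

(ii) By \eqref{trap}, $v\ge\frac12\Psi(0)$ where $\xi\ge\ell$ and $z\le0$. It remains to treat the region $\xi\le\ell$. On its boundary, \eqref{trap} and \eqref{logder} give
\begin{equation}\label{line}
v\ge\tfrac12\Psi(\ell)\min\{1,e^{\mu t}\}\qquad\text{for }\xi=\ell,\ t\in\R .
\end{equation}
Also, $v$ is a super-solution of $w_t=dw_{xx}+rw(1-b-w)$. If $\widetilde c_v=C_2^*$, the mirror version of (F3) gives a lower bound in $|x|\le st$. By \eqref{line} and comparison with a small constant, it extends to $0\le x\le ct+\ell$.

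If $\widetilde c_v>C_2^*$, then $\widetilde\lambda=\delta<\sqrt{r(1-b)/d}$, and $\delta(\widetilde c_v+c)=\mu$ by \eqref{delta}. Let $\Theta$ be the front in (F1) with $(D,\rho,k)=(d,r(1-b),\delta)$. For $0<m\le1-b$, the function
\[
w=m\Theta(-x-\widetilde c_vt)\le m\min\{1,e^{\mu t+\delta\xi}\}
\]
is a sub-solution of the same scalar equation. By \eqref{line}, $w\le v$ on $\xi=\ell$ if $m$ is small. Where $w>v$, we have $(w-v)_t-d(w-v)_{xx}\le r(1-b)(w-v)$. The maximum principle, applied from a time $t_0$, yields
\[
w-v\le me^{\mu t_0+\delta\ell}\,e^{r(1-b)(t-t_0)}\qquad\text{for }t\ge t_0,\ \xi\le\ell .
\]
Since $\mu>r(1-b)$, letting $t_0\to-\infty$ gives $v\ge w$ in $\xi\le\ell$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases {\bf(1)} and {\bf(3)}]
\emph{Step 1: behind the front of $u$.} Apply Lemma \ref{liouville} to the limits of translates $\bu(\cdot+t_n,\cdot+x_n)$ with $t_n\to+\infty$. In view of Lemma \ref{lower}(i), we get
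\begin{equation}\label{ge}
\bu\ge_K\be-o(1)\bj\quad\text{uniformly in }x\le(c_u-\eps)t .
\end{equation}
In case (3) this is \eqref{3a}. In case (1), Lemma \ref{lower}(ii) and the mirror version of Lemma \ref{liouville} also give
\begin{equation}\label{le}
\bu\le_K\be_*+o(1)\bj\quad\text{uniformly in }-(\widetilde c_v-\eps)t\le x\le(c_v-\eps)t ,
\end{equation}
and \eqref{1b} follows.

\emph{Step 2: ahead of the front of $u$.} Let $c_u<s<c_v$ and $\kappa=\widehat\lambda$. Then $\kappa^2-s\kappa+1-a=\kappa(\widehat c_{acc}-s)<0$. By \eqref{match}, $\kappa(c_v-s)<\tau(c_v-c)$. So there is $\sigma\in(\max\{s,c\},c_v)$ with
\[
\kappa(\sigma-s)<\tau(\sigma-c).
\]
We have $u(t,\sigma t)\le\Phi((\sigma-c)t)=e^{-\tau(\sigma-c)t+o(t)}$, and $v(t,\sigma t)\to1$ by \eqref{lead}. Thus hypothesis (ii) of Lemma \ref{upper} holds. Hypothesis (i) is trivial in case (3), and follows from \eqref{le} in case (1). Hence $\bu\to\be_2$ uniformly in $s't\le x\le\sigma t$ for $s<s'<\sigma$. In this region $\bm\Psi_{c_v}(z)\to\be_2$ as well. Since $s$ and $s'$ can be taken arbitrarily close to $c_u$, this and \eqref{lead} prove \eqref{1c} and \eqref{3b}.

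\emph{Step 3: ahead of the left front, in case \textup{(1)}.} Let $s>\widetilde c_v$. The inequality $d\kappa^2-s\kappa+r(1-b)<0$ holds at $\kappa=\widetilde\lambda$, and hence for some $\kappa\in(0,\delta)$. Fix $\beta\in(\kappa,\delta)$. By \eqref{past} and $v_t\le dv_{xx}+rv$, there is $M'$ such that
\[
v(t,x)\le M'e^{\beta x+(d\beta^2+r)t}\qquad\text{for }t\ge0 .
\]
Choose $\sigma>s$ so large that $\beta\sigma-d\beta^2-r>\kappa(\sigma-s)$. Then $v(t,-\sigma t)=o(e^{-\kappa(\sigma-s)t})$. Moreover, every limit $(U,V)$ of translates with $t_n\to+\infty$ and $x_n\le-\sigma t_n$ has $V\equiv0$. By Lemmas \ref{lower}(i) and \ref{liouville}, $\bu\to\be_1$ uniformly in $x\le-\sigma t$. Together with \eqref{ge}, this verifies the hypotheses of the mirror version of Lemma \ref{upper}. So $\bu\to\be_1$ uniformly in $-\sigma t\le x\le-s't$ for $s<s'<\sigma$, and \eqref{1a} follows.
\end{proof}

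\subsection{Bistable case}
Let $a,b>1$, $s=C_{uv}$ and $\bW=(\varphi,\psi)=(\varphi_{uv},\psi_{uv})$. Fix $\sigma\in(c,c_v)$, so that $s<\sigma$. We use Lemma \ref{barrier} with $\gamma>0$. Since $\kappa=0$, the number $p_0=\min\{1,\inf p\}$ is positive.

\begin{proof}[Proof of Theorem \ref{main} in case {\bf(2)}]
\emph{Step 1: a lower bound.} By \eqref{origin} there is a time $T$ at which $\|\bu(T,\cdot)-\bm\Phi_c(\cdot-cT)\|_\infty\le p_0q_0/2$. Take $q(t)=-q_0e^{-\gamma_0(t-T)}$. Take $h(T)$ so negative that $\varphi(x-sT-h(T))\le\Phi(x-cT)+p_0q_0/2$ for all $x$. The sub-solution \eqref{pert} is then $\le_K\bu$ at time $T$, and hence afterwards. As $h(t)$ has a finite limit $h_-$, we get
\begin{equation}\label{below}
\bu\ge_K\bW(x-st-h_-)-o(1)\bj\qquad\text{uniformly in }\R\text{ as }t\to+\infty .
\end{equation}

\emph{Step 2: the best upper bound.} Define
\begin{gather*}
\mathcal E(t,h)=\min\{m\ge0:\ \bu(t,x)\le_K\bW(x-st-h)+m\bj\ \text{ for all }x\le\sigma t\},\\
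H=\{h\in\R:\ \mathcal E(t,h)\to0\text{ as }t\to+\infty\}.
\end{gather*}
By \eqref{lead} and (F1), $|\bu(t,\sigma t)-\be_2|_1=o(e^{-\gamma t})$ for some $\gamma\in(0,\gamma_0]$. Given $0<\theta\le p_0q_0$, choose $T_\theta\ge0$ so that this quantity is at most $\theta e^{-\gamma t}$ for $t\ge T_\theta$. With $B=A/(p_0\gamma)$, we claim that
\begin{equation}\label{stab}
\mathcal E(T,h)\le\theta\ \text{ for some }T\ge T_\theta\qquad\Longrightarrow\qquad h+B\theta\in H .
\end{equation}
Indeed, take the super-solution \eqref{pert} with $q(t)=(\theta/p_0)e^{-\gamma(t-T)}$ and with shift $h$ at time $T$. It dominates $\bu$ on the parabolic boundary of $\{t\ge T,\ x\le\sigma t\}$, and hence inside. Its shift tends to $h+B\theta$, which proves \eqref{stab}.

For fixed $T$ we have $\mathcal E(T,h)\to0$ as $h\to+\infty$, because $\bu\le_K\be_1$. So $H$ is nonempty by \eqref{stab}. It is closed because $\bW$ is Lipschitz, and it is bounded below by $h_-$ because of \eqref{below}. Let $h_1=\min H$. After translating $\bW$ we may assume that $h_1=0$.

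\emph{Step 3: the best upper bound is the limit.} Let $t_n\to+\infty$ be such that $\bu(t+t_n,y+s(t+t_n))$ converges locally uniformly to some $\bU(t,y)=(U,V)$. Since $0\in H$, we have $\bU\le_K\bW$. The nonnegative pair $(\varphi-U,V-\psi)$ solves a linear parabolic system with positive coupling coefficients $a\varphi$ and $rb\psi$. By the strong maximum principle, either $\bU(0,\cdot)=\bW$, or $U(0,\cdot)<\varphi$ and $V(0,\cdot)>\psi$ on $\R$.

Suppose that the second alternative holds. Choose $R$ so that $|\bW'(y)|_1\le1/(4B)$ for $|y|\ge R-1$. Then choose $\theta\in(0,p_0q_0]$ so small that $2B\theta\le1$ and
\[
U(0,y)<\varphi(y+2B\theta),\qquad V(0,y)>\psi(y+2B\theta)\qquad\text{for }|y|\le R .
\]
For large $n$, the same inequalities hold for $\bu(t_n,y+st_n)$. For $|y|\ge R$ we have $|\bW(y+2B\theta)-\bW(y)|_1\le\theta/2$. Therefore
\[
\mathcal E(t_n,-2B\theta)\le\mathcal E(t_n,0)+\theta/2\le\theta\qquad\text{for large }n .
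\]
By \eqref{stab}, $-B\theta\in H$. This contradicts $\min H=0$.

It follows that $\bu(t,y+st)\to\bW(y)$ locally uniformly in $y$. In $x\le\sigma t$ we also have, with $y=x-st$,
\[
\be_2\le_K\bu\le_K\bW(y)+o(1)\bj,\qquad \bW(y-h_-)-o(1)\bj\le_K\bu\le_K\be_1 .
\]
The first pair of bounds controls large positive $y$, and the second controls large negative $y$. So $\bu-\bW(x-st)\to0$ uniformly in $x\le\sigma t$. In this region $\Psi(z)\to1$ uniformly. In $x\ge\sigma t$ we have \eqref{lead}, and $\bW(x-st)\to\be_2$ uniformly. This proves \eqref{2} and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
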